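\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\at}{\mathrm{at}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\err}{\mathrm{err}}
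\newcommand{\Tt}{T_{\mathrm{tame}}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\historypara}{\medskip\noindent\textbf{Historical note.} }

\begin{document}

\title[Refutation ranks and Gleason's theorem in all models]{Refutation ranks and Gleason's theorem in all models of countably additive quantum probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubone and Iovino axiomatized countably additive quantum probability in real-valued infinitary logic. They refuted the hypothesis of predetermined outcomes by a well-founded strategy in a model existence game, and asked whether such a strategy can have finite rank. We prove that the least rank is $\omega\cdot2+k$ for some natural number $k$. The same holds when the hypothesis is weakened to the omission of any one rational open interval of probabilities.

We also extend their representation theorem from the standard models to all models. Each model determines a subfield $F$ of the reals, and its measure is, in exactly one way, an average of trace measures over the real places of $F$. Every such average occurs. The Born rule can therefore fail in a nonstandard model, and all probabilities can even be rational, but they are always dense in the unit interval.
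\end{abstract}
\maketitle

\begin{center}{\small\scshape Overview}\end{center}
\begin{quote}\small
In the game, a challenger tests the commitments of an opponent who claims to have a model. When the claim is that quantum probabilities avoid an interval, the challenger can win in three stages, announcing the length of each stage as it begins. In the first she locates a finite-dimensional subspace that carries most of the probability. In the second she fixes the lattice operations on a finite configuration, and in the third she checks a finite computation. Two such stages are never enough.

The configuration comes from a form of Gleason's theorem for an arbitrary field of real scalars. Over such a field, the Born rule may be applied to a Galois conjugate of a projection in place of the projection itself. We show that in infinite dimension this construction, extended to real places and averaged, accounts for every normalized measure.
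\end{quote}

\tableofcontents

\section*{Introduction}

We determine, up to a finite summand, the ordinal complexity of refuting hidden variables in the theory $T$ of Aubone and Iovino~\cite{AI}, and we classify the probability measures of all models of that theory.

The theory $T$ describes vectors, events and sequences of vectors, together with a measure $\mu$ on the events. Three results of~\cite{AI} are our starting point. First, a countable theory $T'$ of closed conditions is inconsistent exactly when Olivia, the challenger, can defeat Josh, the model builder, in a game $\mathrm G(T')$ adapted from the model existence game of V\"a\"an\"anen~\cite{Va}; see \cite[Theorem~A]{AI}. Second, in the \emph{standard} models of $T$, whose vector sorts are full Hilbert balls, $\mu$ is given by a density operator~\cite[Theorem~B]{AI}. This is deduced from Gleason's theorem~\cite{Gl}. Third, the theory $T^{01}$, which adds to $T$ that $\mu$ is $\{0,1\}$-valued, has no models at all~\cite[Theorem~C]{AI}.

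These results leave open how complex a refutation must be and what the nonstandard measures are. A winning strategy for $T^{01}$ must branch infinitely~\cite[Corollary~8.4]{AI}, but its rank was known only to be countable, and \cite[Question~8.7]{AI} asks whether it can be finite. The same paper asks whether a nonstandard measure can fail to come from a density operator~\cite[Remark~10.3]{AI}, and which Borel sets of values a measure can omit~\cite[Remark~8.8]{AI}. We answer the first two questions, and the third for $F_\sigma$ sets.

The difficulty in a nonstandard model is that its real scalars form a subfield of $\RR$ that may have many orderings. Gleason's theorem is sensitive to the scalars. It fails on the rational unit sphere in dimension three, by the coloring of Godsil and Zaks used by Meyer~\cite{Me}; measures on rational projections in finite dimension were studied by Mushtari~\cite{Mu}. The closest positive results that we know are those of Hrushovski and Pitowsky~\cite{HP}, who transfer the finite-dimensional theorem to real closed fields, and of Keller~\cite{Ke}, who shows that the countably additive measures on certain orthomodular spaces over power series fields are lifted from Euclidean residue spaces. Finite sets of values other than $\{0,1\}$ have been excluded by finite configurations of real or complex rays, in~\cite{HP} and recently by Ramanathan~\cite{Ra}. Those configurations may use scalars that a model of $T$ lacks, so we work throughout over an arbitrary subfield of $\RR$.

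\subsection*{Main results of the paper}
We begin with the refutations. Let $\theta(a)$ be a formula built from $\mu(a)$ and rational constants by the finitary connectives, so that its value is $h(\mu(a))$ for a continuous function $h$. We call $\theta(a)\le0$ a \emph{gap axiom} if $h(0)\le0$, $h(1)\le0$ and $h(t)>0$ for some $t\in(0,1)$, and we write $T^\theta$ for $T$ with this axiom added. For rational $0\le t_0<t_1\le1$, the formula $(\mu(a)-t_0)\wedge(t_1-\mu(a))$ gives the gap axiom that excludes $(t_0,t_1)$. The theory $T^{01}$ is also of the form $T^\theta$.

\begin{mainthm}[The rank of a refutation]\label{thm:A}
For every gap axiom, Olivia has a winning strategy in $\mathrm G(T^\theta)$, and the least rank $\alpha$ of such a strategy satisfies
\[
\omega\cdot2\le\alpha<\omega\cdot3 .
\]
In particular, no winning strategy in $\mathrm G(T^{01})$ has finite rank.
\end{mainthm}

To describe the measures, let $F$ be a subfield of $\RR$ and let $K=F(i)$. Write $s\preceq t$ when $t-s$ is a sum of squares of elements of $F$, and put
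\[
A=\{\lambda\in K:|\lambda|^2\preceq n\text{ for some }n\in\NN\}.
\]
Let $X_F$ be the space of unital $\QQ(i)$-algebra homomorphisms $\xi\colon A\to\CC$ that commute with conjugation, with the topology of pointwise convergence. It is compact and contains the inclusion $\xi_0$. (The ring $A\cap F$ is the real holomorphy ring of $F$, and $X_F$ is its space of real places; see~\cite{BKK}. We need none of that theory.) A \emph{mixture over $F$} is a Radon probability measure $m$ on $X_F$ together with density operators $\rho_\xi$ on $\ell^2$ whose matrix entries are Borel functions of $\xi$. Families that agree $m$-almost everywhere are identified.

The \emph{field of a model} of $T$ is the subfield of $\RR$ generated by the real and imaginary parts of the inner products in its Hilbert sort. Each event $a$ has a projection $P_a$, with a matrix in the named basis $(e_n)$. We write $P_a^\xi$ for the operator on $\ell^2$ obtained by applying $\xi$ to each entry; we show below that it is well defined.

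\begin{mainthm}[Gleason's theorem in every model]\label{thm:B}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $F$ be the field of a model of $T$. Every sum of squares in $F$ is a sum of two squares, and there is a unique mixture over $F$ such that
\[
\mu(a)=\int_{X_F}\Tr(\rho_\xi P_a^\xi)\,dm(\xi)\qquad\text{for every event }a .
\]
\item Conversely, if every sum of squares in a field $F\subseteq\RR$ is a sum of two squares, then every mixture over $F$ arises in this way from a model of $T$ with field $F$.
\item The measure has the form $a\mapsto\Tr(\rho P_a)$ for a density operator $\rho$ exactly when $m$ is concentrated at $\xi_0$. For $F$ as in \textup{(2)}, this holds in all models with field $F$ if and only if every positive element of $F$ is a sum of squares.
\end{enumerate}
\end{mainthm}

A standard model has field $\RR$, so the theorem contains the description of $\mu$ in \cite[Theorem~B]{AI}. The proof does not invoke Gleason's theorem. Our last result strengthens \cite[Theorem~C]{AI}, which provides one value strictly between $0$ and $1$.

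\begin{mainthm}[The values of the measure]\label{thm:C}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In every model of $T$, the range of $\mu$ is dense in $[0,1]$.
\item An $F_\sigma$ set $B\subseteq[0,1]$ is disjoint from the range of $\mu$ in some model of $T$ if and only if $B$ has empty interior and contains neither $0$ nor $1$.
\item Some model of $T$ has a measure that takes only rational values and is given by no density operator.
\end{enumerate}
\end{mainthm}

\subsection*{Organization of the paper}
Section~\ref{sec:setting} recalls the axioms, the game and the facts that we use from~\cite{AI}. Section~\ref{sec:fields}, which involves no logic, proves Gleason's theorem over a subfield of $\RR$. Theorems~\ref{thm:B} and~\ref{thm:C} follow in Section~\ref{sec:models}. The upper and lower bounds of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:remarks} records the limits of the results and answers a further question on definability.

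\section{The theory and the game}\label{sec:setting}

The material of this section is from~\cite{AI}, whose notation and labels we keep.

\subsection{The axioms}
Formulas have real values, and there is no equality symbol. The finitary connectives are rational multiples, sums and maxima; minima and rational constants are abbreviations. One may also form $\sup_x$, $\inf_x$ and countable suprema and infima $\bigvee$, $\bigwedge$. Each formula $\varphi$ has an \emph{a priori bound} $r_\varphi$. It is $2$ for $\mu$ and $1$ for the other predicates. Bounds add under sums and are multiplied by $|s|$ under multiplication by $s$; for maxima, suprema and infima one takes the supremum of the bounds. A predicate $R$ has values in $\cV_R=[-r_R,r_R]$, except that $\cV_{\mathbf 1}=\{1\}$ for the unit predicate $\mathbf 1$. The square $\varphi^2$ is the join of the formulas $2q\varphi-q^2$ over rational $q$ with $|q|\le r_\varphi$, and products are expressed through squares.

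The variables $x,y$ range over the Hilbert sort, $a,b$ over the Sol\`er sort of events, and $s$ over the sequence sort. The two vector sorts have the operations $\lambda x+\lambda'y$ for $\lambda,\lambda'\in\QQ(i)$ with $|\lambda|+|\lambda'|\le1$. An equation between vectors means that half their difference has norm $0$. We write $P_ax$ for the term $\pi(a,x)$, and set
\begin{gather*}
[a\le b]=1-2\|\rep(a\wedge(a\wedge b)^\perp)\|,\qquad[a=b]=[a\le b]\wedge[b\le a],\\
b_N=\at(e_0)\vee\dots\vee\at(e_{N-1}),\qquad c_N(s)=\at(\kappa_0s)\vee\dots\vee\at(\kappa_{N-1}s),
\end{gather*}
with $b_0=c_0(s)=0$. The axioms of $T$ are as follows~\cite[Section~5]{AI}.
\begin{description}[font=\normalfont,leftmargin=1.5em]
\item[(H1), (K1)] The two vector sorts obey the laws of inner product spaces.
\item[(H2)] The $e_n$ are orthonormal, and $\bigwedge_N\|\frac12x-\frac12P_{b_N}x\|\le0$.
\item[(OL)] The ortholattice identities hold, with $a=b$ read as $[a=b]\ge1$.
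\item[(P)] Each $P_a$ is linear, idempotent and symmetric.
\item[(Sub0), (Sub3)] $P_0=0$, $P_1=\mathrm{Id}$ and $P_{a^\perp}=\mathrm{Id}-P_a$.
\item[(Sub1)] $\bigwedge_N\bigvee_{n\ge N}\|\frac12P_{a\wedge b}x-\frac12(P_aP_b)^nx\|\le0$.
\item[(Sub2)] $\bigwedge_N\bigvee_{n\ge N}\|\frac14P_{a\vee b}x-\frac14x+\frac14(P_{a^\perp}P_{b^\perp})^nx\|\le0$.
\item[(At1)] $P_{\at(x)}x=x$ and $\|P_{\at(x)}y\|^2\|x\|^2=|\ip yx|^2$.
\item[(At2)] $P_a\rep(a)=\rep(a)$, $\|\rep(a)\|\wedge(1-\|\rep(a)\|)\le0$ and $\|P_ax\|\le\|\rep(a)\|$.
\item[(At3)] If $\|x\|=0$, then $\|\rep(\at(x))\|=0$.
\item[(K2), (K3)] The symbols $\iota_n$, $\kappa_n$ and $\mathrm{res}_N$ obey the laws of insertion, evaluation and restriction for square-summable sequences, and $\mathrm{res}_Ns$ approximates $s$.
\item[(K4)] $\kappa_n\varepsilon=2^{-n-1}e_n$.
\item[(Sp1)] $P_{\spa(s)}\kappa_ns=\kappa_ns$.
\item[(Sp2)] $\bigl(-\bigwedge_n[\at(\kappa_ns)\le b]\bigr)\vee[\spa(s)\le b]\ge1$.
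\item[(M1)--(M3)] $0\le\mu(a)\le1$, $\mu(1)=1$ and $[a=b]\wedge|\mu(a)-\mu(b)|\le0$.
\item[(M4)] $\mu(a\vee(b\wedge a^\perp))=\mu(a)+\mu(b\wedge a^\perp)$.
\item[(M5)] $\mu(\spa(s))=\bigvee_N\mu(c_N(s))$.
\item[(Tr)] Certain auxiliary predicates equal piecewise linear truncations of the others.
\end{description}
Each axiom of $T^\theta$ has the form $\sup_{\bar x}\varphi\le r$ or $\inf_{\bar x}\varphi\ge r$, where $\varphi$ has no quantifiers. An equation counts as two axioms.

\begin{fact}[{\cite[Lemmas~5.3, 5.4 and~8.1]{AI}}]\label{fact}
A model of $T$ has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a map $x\mapsto\hat x$ from the Hilbert sort into the unit ball of a complex Hilbert space $\bar E$ that preserves the operations and the inner product. The integer multiples of the vectors $\hat x$ form a dense $\QQ(i)$-subspace $E$. Each $P_a$ induces an orthogonal projection of $\bar E$ that preserves $E$, and $P_{\at(x)}$ has range $\CC\hat x$ if $\hat x\ne0$.
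\item The map from $a$ to the range $S_a$ of $P_a$ preserves the ortholattice operations. If $S_a\ne0$, then $\rep(a)$ gives a unit vector of $S_a$.
\item The $e_n$ give an orthonormal basis of $\bar E$. The value $\mu(a)$ depends only on $S_a$ and is additive on orthogonal events, and $\sum_n\mu(\at(e_n))=1$.
\end{enumerate}
\end{fact}

The last equation is (M5) at $\varepsilon$, combined with (K4) and $\mu(\spa(\varepsilon))=1$. The proof of part~(1) in~\cite{AI} uses only (H1), (P) and (At1). We omit the hats from now on.

\subsection{The rules}
The game adds constants $w$, called witnesses, to the vocabulary. A position is a finite set of \emph{commitments} $\varphi\in[\alpha,\beta]$ and \emph{records} $f(\bar w)\mapsto w'$, with at most one record for each $f(\bar w)$. In each round Olivia issues a challenge and Josh enlarges the position~\cite[Definition~3.2]{AI}. Below, $[\alpha,\beta]$ is the interval of the challenged commitment, $\bar r$ is the a priori bound of its sentence rounded up to an integer, and $\delta=2^{-k}$ is a tolerance chosen by Olivia.
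\begin{description}[font=\normalfont,leftmargin=1.5em]
\item[(Ax)] For an axiom $\psi\le r$, Josh adds $\psi\in[\min(-\bar r,r),r]$; dually for $\psi\ge r$.
\item[(Tot)] Josh supplies a record for a given $f(\bar w)$, if there is none. He may use a fresh witness.
\item[(Tm)] Olivia selects a subterm $f(\bar w)$ in an atomic commitment. Josh answers (Tot) for it, and adds the commitment with its occurrences replaced by the recorded witness.
\item[(Cn)] For a finitary connective, Josh commits each argument to a cell of a prescribed grid on its range. The connective must map the product of the cells into $[\alpha-\delta,\beta+\delta]$. If the commitment is true in a structure, cells containing the true values meet this requirement.
\item[($\sup{\le}$), ($\bigvee{\le}$)] Olivia selects a witness or an index, and Josh commits that instance to $[-\bar r,\beta]$.
\item[($\sup{\ge}$), ($\bigvee{\ge}$)] Josh selects a witness or an index, and commits that instance to $[\alpha-\delta,\bar r]$.
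\end{description}
The rules ($\inf{\ge}$), ($\bigwedge{\ge}$), ($\inf{\le}$) and ($\bigwedge{\le}$) are dual. Josh loses if he cannot answer with nonempty intervals, or if the intervals of some \emph{basic} sentence $R(\bar w)$ have no common point in $\cV_R$. The \emph{rank} of a winning strategy of Olivia is the ordinal rank of the well-founded tree of finite plays that follow it.

Olivia can \emph{name} a closed term by applying (Tot) to its subterms from the inside out. She can also \emph{observe} a basic sentence whose predicate is a norm, an inner product or $\mu$: by applying (Cn) to an instance of (Tr), she confines it to an interval of width at most $\delta$, in a number of rounds independent of $\delta$~\cite[Section~8.1]{AI}.

\section{Gleason's theorem over a subfield of the reals}\label{sec:fields}

In infinite dimension a bounded measure is almost zero on many large subspaces. We pass to a limit in which it is exactly zero on an auxiliary space. The rays that lean into this space then define a quadratic form, and the spectral theorem decomposes the form over $X_F$.

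Fix a subfield $F$ of $\RR$, with $K$, $\preceq$ and $A$ as in the Introduction. The set $\Sigma$ of sums of squares in $F$ contains the nonnegative rationals and is closed under sums, products and inverses of nonzero elements. Since $|\lambda+\lambda'|^2\preceq2|\lambda|^2+2|\lambda'|^2$, the set $A$ is a $\QQ(i)$-algebra closed under conjugation. Thus $A=H+iH$, where $H=A\cap F$. The relations $\pm2t\preceq1+t^2$ and $n^2-t^2=(n-t)(n+t)$ show that $t\in H$ exactly when $-n\preceq t\preceq n$ for some $n$. If $\sum t_j^2\in H$, then each $t_j\in H$, so every $\xi\in X_F$ is real and monotone on $(H,\preceq)$. Hence $X_F$ is a closed subset of a product of discs, and is compact.

\begin{definition}
An \emph{$F$-space} is a vector space $V$ over $K$ with a hermitian form, linear in the first variable, such that
\begin{enumerate}[label=(V\arabic*)]
\item $\|v\|^2=\ip vv$ is a nonzero element of $\Sigma$ for every $v\ne0$;
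\item every finite subset of $V$ is orthogonal to some unit vector.
\end{enumerate}
A \emph{measure} on $V$ is a map from its finite-dimensional subspaces to $[0,1]$ that is additive on orthogonal sums.
\end{definition}

An example is the space $Z$ of finitely supported sequences in $K$. Every element of $\Sigma$ is $\|z\|^2$ for some $z\in Z$ orthogonal to any prescribed finite set. In every $F$-space, a finite-dimensional subspace $W$ has an orthogonal basis and an orthogonal projection $P_W$. By (V1), the usual proofs give the inequalities of Bessel and Cauchy--Schwarz for $\preceq$. The vectors $v$ with $\|v\|^2\in H$ form an $A$-module $V_b$.

Let $(e_n)_{n\in\NN}$ be an orthonormal sequence in $V$, and let $B_N$ be the span of its first $N$ terms. We use the same letters $e_n$ for the standard basis of $\ell^2$. For $v\in V_b$ and $\xi\in X_F$, Bessel's inequality shows that $v^\xi=(\xi(\ip v{e_n}))_n$ lies in $\ell^2$, with $\|v^\xi\|^2\le\xi(\|v\|^2)$. If $P$ is a self-adjoint idempotent of $V$, its matrix entries lie in $A$, and $0\preceq\ip{Pc}c\preceq\|c\|^2$ for every $\QQ(i)$-combination $c$ of the $e_n$. Applying $\xi$ to the entries therefore gives an operator $P^\xi$ on $\ell^2$ with $0\le P^\xi\le\mathrm{Id}$. Each mixture defines
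\[
\tau(P)=\int\Tr(\rho_\xi P^\xi)\,dm(\xi)\in[0,1].
\]
The function $\tau$ is additive on orthogonal projections, and $\tau(\mathrm{Id})=1$.

\begin{theorem}\label{thm:field}
Let $\mu$ be a measure on an $F$-space $V$ with $\sum_n\mu(Ke_n)=1$. There is a unique mixture over $F$ such that $\mu(W)=\tau(P_W)$ for every finite-dimensional subspace $W$.
\end{theorem}

For $F=\QQ$ the space $X_F$ is a point. The Born rule thus holds on the rays with finitely many nonzero coordinates in $\QQ(i)$, with no assumption of continuity.

\subsection{Null extensions and latitudes}

\begin{lemma}\label{lem:null}
Every measure $\mu$ on an $F$-space $V$ extends to a measure $\nu$ on the orthogonal sum $V\oplus Z$ that vanishes on the finite-dimensional subspaces of $Z$ and has its values in the closure of the range of $\mu$.
\end{lemma}

\begin{proof}
Let $W\subseteq V$ be finite-dimensional and let $n\ge1$. By (V2) there are $n^2$ orthonormal vectors orthogonal to $W$. Divide them into $n$ groups of $n$; one group spans a subspace of measure at most $1/n$. This gives a linear isometry $j_{W,n}\colon W\oplus K^n\to V$ that fixes $W$ pointwise and satisfies $\mu(j_{W,n}K^n)\le1/n$. The pairs $(W,n)$ form a directed set, and every finite-dimensional $S\subseteq V\oplus Z$ eventually lies in $W\oplus K^n$. Define $\nu(S)$ as the limit of $\mu(j_{W,n}S)$ along an ultrafilter containing the tails. Additivity passes to the limit, and the other properties hold by construction.
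\end{proof}

Fix such an extension $\nu$ and a nonzero $v\in V$. The \emph{latitude} of a ray $R\subseteq Kv\oplus Z$ is $\|P_Rv\|^2/\|v\|^2$. It is $0$ for the rays in $Z$, and $\|v\|^2/(\|v\|^2+\|z\|^2)$ for the ray $K(v+z)$. The latitudes are exactly the elements of $I=\{t\in F:0\preceq t\preceq1\}$, and they do not change when $v$ is rescaled.

\begin{lemma}\label{lem:latitude}
There is a function $g\colon I\to[0,1]$ such that $\nu(R)=g(t)$ for every ray $R\subseteq Kv\oplus Z$ of latitude $t$. Moreover, $g(t+t')=g(t)+g(t')$ whenever $t,t',t+t'\in I$.
\end{lemma}

\begin{proof}
Put $f(z)=\nu(K(v+z))$. Let $g^-(t)$ and $g^+(t)$ be the infimum and the supremum of $\nu$ on the rays of latitude $t$.

\emph{Step 1: splitting a ray.} Let $w\in Z$ be nonzero and orthogonal to $z\in Z$. The plane $K(v+z)\oplus Kw$ has measure $f(z)$. It is also the orthogonal sum of $K(v+z+w)$ and another ray, so
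\begin{equation}\label{eq:step}
f(z+w)\le f(z).
\end{equation}
Since $\|P_Sv\|^2$ is additive in $S$, the latitudes of these two rays add up to the latitude $t$ of $K(v+z)$. If $t=t_1+t_2$ with $t_1,t_2\in I\setminus\{0\}$, the choice $\|w\|^2=\|v\|^2t_2/(tt_1)$ makes them $t_1$ and $t_2$. Therefore
\begin{equation}\label{eq:subadd}
g^-(t_1)+g^-(t_2)\le g^-(t)\le g^+(t)\le g^+(t_1)+g^+(t_2).
\end{equation}
In particular, $g^-(t)\le1/k$ whenever $0\preceq t\preceq1/k$.

\emph{Step 2: descent by rational steps.} There are rational numbers $r>1$, arbitrarily close to $1$, such that $ri$ is a product of numbers $1+iu$ with $u\in\QQ$. Indeed, take a small rational $u>0$ and the largest $n$ with $n\arctan u<\pi/2$. Then $(1+iu)^n=a+bi$ with $b>0$ and $0<a/b\le u$, and $(a+bi)(1+ia/b)=ri$ with $r$ rational. Taking absolute values gives $1<r\le(1+u^2)^{(n+1)/2}$, and this bound tends to $1$ as $u\to0$.

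Fix such an $r$. Let $y,y'\in Z$ be orthogonal with $\|y\|^2=\|y'\|^2$. The $\QQ$-linear map $a+bi\mapsto ay+by'$ sends $\zeta$ and $iu\zeta$ to orthogonal vectors, for all $\zeta\in\QQ(i)$ and $u\in\QQ$. Repeated use of~\eqref{eq:step} therefore gives $f(ry')\le f(y)$.

Put $c=r^4$ and suppose that $\|z'\|^2=c\|z\|^2$. Choose $y\in Z$ orthogonal to $z$ and $z'$ with $\|y\|^2=r^2\|z\|^2$. Two applications of the last inequality give $f(z')\le f(y)\le f(z)$. In terms of latitudes, for $t\in I\setminus\{0\}$,
\begin{equation}\label{eq:descent}
g^+(\phi(t))\le g^-(t),\qquad\text{where }\phi(t)=\frac t{t+c(1-t)} .
\end{equation}

\emph{Step 3: the two bounds agree.} Let $t\in I\setminus\{0,1\}$ and $k\ge1$, and choose $r$ so that $c(c-1)\le1/k$. Put
\[
s=t-\phi(t)=(c-1)(1-t)\phi(t),\qquad s'=\frac{cs}{1+(c-1)s}.
\]
Then $s,s'\in I\setminus\{0\}$, $\phi(s')=s$ and $s'\preceq cs\preceq c(c-1)\preceq1/k$. By~\eqref{eq:subadd} and~\eqref{eq:descent},
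\[
g^+(t)\le g^+(\phi(t))+g^+(s)\le g^-(t)+g^-(s')\le g^-(t)+1/k .
\]
Hence $g^+(t)=g^-(t)$. The same is clear for $t=0$ and $t=1$, and~\eqref{eq:subadd} gives additivity.
\end{proof}

\begin{corollary}\label{cor:dense}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\mu$ is a measure on an $F$-space and $W$ is finite-dimensional, then the closure of the range of $\mu$ contains $[0,\mu(W)]$.
\item Let $F=\QQ$, let $W\subseteq Z$ be finite-dimensional, and let $0<t_0<t_1<1$. There is a finite family $\cS\ni W$ of finite-dimensional subspaces of $Z$ with the following property. If $f\colon\cS\to[0,1]$ is additive on the orthogonal pairs of $\cS$ whose sum lies in $\cS$, and $f(W)\ge t_1$, then $f$ takes a value in $(t_0,t_1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $v_1,\dots,v_n$ be an orthogonal basis of $W$, and let $t\in(0,1]$ be rational. Choose pairwise orthogonal $z_j\in Z$ such that $K(v_j+z_j)$ has latitude $t$ with respect to $v_j$. The additivity in Lemma~\ref{lem:latitude} gives $\nu(K(v_j+z_j))=t\mu(Kv_j)$. The sum of these rays has measure $t\mu(W)$, and Lemma~\ref{lem:null} applies.

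(2) The functions from the set of all finite-dimensional subspaces of $Z$ to $[0,1]\setminus(t_0,t_1)$ form a compact space. The condition $f(W)\ge t_1$ and the instances of additivity define closed sets, whose intersection is empty by~(1). Finitely many of them have empty intersection. Let $\cS$ consist of $W$ and the subspaces that they mention.
\end{proof}

\subsection{The quadratic form}
Write $g_v$ for the function of Lemma~\ref{lem:latitude}; it depends only on $Kv$. Being additive and nonnegative on $I$, it extends uniquely to a monotone $\QQ$-linear function on $H$, and then to a $\QQ(i)$-linear function on $A$. For $v\in V_b$ put
\[
q(v)=g_v(\|v\|^2),\qquad q(0)=0 .
\]
Thus $q(\lambda v)=g_v(|\lambda|^2\|v\|^2)$ for $\lambda\in A$. By the definition of latitude,
\begin{equation}\label{eq:dilation}
\nu(K(v+z))=q(v)\qquad\text{whenever }v\in V,\ z\in Z\text{ and }\|v+z\|^2=1 .
\end{equation}

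\begin{lemma}\label{lem:form}
There is a $\QQ(i)$-sesquilinear hermitian form $\beta\colon V_b\times V_b\to\CC$ such that $\beta(v,v)=q(v)$, and $\beta(\lambda v,w)=\beta(v,\bar\lambda w)$ for all $\lambda\in A$.
\end{lemma}

\begin{proof}
We first prove the parallelogram law for $v,w\in V_b$. Since $q(\lambda v)=|\lambda|^2q(v)$ for $\lambda\in\QQ(i)$, we may assume that $\|v\|^2,\|w\|^2\preceq\frac14$. Then $|\ip vw|^2\preceq\frac1{16}$, so there are pairwise orthogonal $z_0,z_1,z_2\in Z$ with
\[
\|z_0\|^2=1,\qquad\|z_1\|^2=\tfrac34-\|v\|^2,\qquad\|z_2\|^2=1-\|w\|^2-4|\ip vw|^2 .
\]
The vectors $x=v+\frac12z_0+z_1$ and $y=w-2\ip wv z_0+z_2$ are orthonormal. With $\zeta=(1+i)/2$, the vectors $\zeta(x+y)$ and $\zeta(x-y)$ form another orthonormal basis of their plane. Computing the measure of this plane in both bases by~\eqref{eq:dilation}, we obtain
\[
q(v)+q(w)=\tfrac12q(v+w)+\tfrac12q(v-w).
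\]
By the argument of Jordan and von Neumann~\cite{JvN}, the function $\beta(v,w)=\frac14\sum_{k=0}^3i^kq(v+i^kw)$ is biadditive and hermitian, with $\beta(iv,w)=i\beta(v,w)$ and $\beta(v,v)=q(v)$. It is therefore $\QQ(i)$-sesquilinear.

For $\lambda\in A$ and $v\ne0$, the formula for $\beta$ gives $\beta(\lambda v,v)=g_v(\lambda\|v\|^2)=\beta(v,\bar\lambda v)$. The $\QQ(i)$-sesquilinear form $\beta(\lambda v,w)-\beta(v,\bar\lambda w)$ thus vanishes on the diagonal, and by polarization it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
\emph{Construction of the mixture.} The Hausdorff completion $\mathcal H$ of $(V_b,\beta)$ is a complex Hilbert space. If $|\lambda|^2\preceq n$, then $q(\lambda v)\le nq(v)$. By Lemma~\ref{lem:form}, multiplication therefore gives a unital $*$-representation $\lambda\mapsto M_\lambda$ of $A$ by bounded operators on $\mathcal H$. These operators generate a commutative $C^*$-algebra, whose spectrum maps continuously into $X_F$. Pushing forward its spectral measure, we obtain a regular projection-valued measure $\Pi$ on $X_F$ with $M_\lambda=\int\xi(\lambda)\,d\Pi(\xi)$.

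Let $m_{jk}=\ip{\Pi(\cdot)e_j}{e_k}_{\mathcal H}$ and $m=\sum_jm_{jj}$. The total mass of $m$ is $\sum_jq(e_j)=\sum_j\mu(Ke_j)=1$. Each $m_{jk}$ is absolutely continuous with respect to $m$; let $\rho_{jk}$ be a Borel density. The matrix $(\rho_{jk}(\xi))$ has trace $1$ almost everywhere. It is also positive semidefinite almost everywhere, as one sees by testing the countably many $\QQ(i)$-combinations of the $e_j$. After a change on a null set, it defines density operators with $\ip{\rho_\xi e_j}{e_k}=\rho_{jk}(\xi)$.

\emph{The representation.} For every $A$-linear combination $v$ of the $e_j$, the construction gives
\begin{equation}\label{eq:q}
q(v)=\int\ip{\rho_\xi v^\xi}{v^\xi}\,dm(\xi).
\end{equation}
Now let $v\in V$ satisfy $\|v\|^2\preceq1$, and put $v_N=P_{B_N}v$. Since $v-v_N$ is orthogonal to $B_N$ and $\|v-v_N\|^2\preceq1$,
\[
q(v-v_N)\le\mu(K(v-v_N))\le1-\mu(B_N)\longrightarrow0 .
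\]
Hence $q(v_N)\to q(v)$, and dominated convergence extends~\eqref{eq:q} to $v$.

For any nonzero $v\in V$, write $1/\|v\|^2=\sum_lt_l^2$ with $t_l\in F$, and put $u_l=t_lv$. Then $\sum_l\|u_l\|^2=1$ and $P_{Kv}=\sum_l\ip\cdot{u_l}u_l$. Consequently
\[
\mu(Kv)=g_v(1)=\sum_lq(u_l)=\tau(P_{Kv}).
\]
Additivity extends the equation from rays to finite-dimensional subspaces.

\emph{Uniqueness.} Take any mixture that represents $\mu$, and let $q'(v)$ be the right side of~\eqref{eq:q} for it. Let $v$ be an $A$-combination of the $e_j$ with $\|v\|^2\preceq1$. Choose $z_n$ in the span of the $e_j$ with $j\ge n$ such that $\|z_n\|^2=1-\|v\|^2$. Then $q'(z_n)\le\sum_{j\ge n}\mu(Ke_j)\to0$, and $v+z_n$ is a unit vector for large $n$. So
\[
q'(v)=\lim_nq'(v+z_n)=\lim_n\mu(K(v+z_n))
\]
is determined by $\mu$. By scaling and polarization, so are the numbers $\int\xi(\lambda)\rho_{jk}(\xi)\,dm$ for $\lambda\in A$. The functions $\xi\mapsto\xi(\lambda)$ span a dense subspace of $C(X_F)$ by the Stone--Weierstrass theorem. Thus $\mu$ determines the Radon measures $\rho_{jk}m$, hence their diagonal sum $m$, and hence the densities.
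\end{proof}

\historypara
Inequality~\eqref{eq:step} is Piron's descent~\cite{Pi}. Cooke, Keane and Moran~\cite{CKM} used it, together with the infimum and supremum at each latitude, to treat pure states on the real sphere. Lemma~\ref{lem:latitude} adapts their method to scalars that may be countable and are only partially ordered by $\preceq$. The orthonormal pair in Lemma~\ref{lem:form} is a Naimark dilation. That additivity on effects quickly yields linearity was shown by Busch~\cite{Bu} and by Caves, Fuchs, Manne and Renes~\cite{CFMR}; here the corresponding additivity is derived, not assumed. The compactness argument of Corollary~\ref{cor:dense}(2) is of the kind used in~\cite{HP}.

\section{Models of \texorpdfstring{$T$}{T}: the proofs of Theorems B and C}\label{sec:models}

The axioms name only the scalars in $\QQ(i)$. We first recover the remaining scalars from the projections.

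\begin{lemma}\label{lem:scalars}
Let $F$ be the field of a model of $T$, and let $V$ be the $K$-linear span of $E$ in $\bar E$. Then $V$ is an $F$-space preserved by every $P_a$, and every sum of squares in $F$ is a sum of two squares. The complex span of each finite-dimensional subspace of $V$ is $S_a$ for some event $a$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact}, for nonzero $x\in E$ the projection $P_x$ onto $\CC x$ preserves $E$, and $\CC x$ contains a unit vector of $E$. The complex span of a finite subset of $E$ is $S_a$ for a finite join $a$ of atoms, and $\rep(a^\perp)$ is a unit vector orthogonal to it.

For a unit vector $x\in E$, let $D_x=\{\lambda\in\CC:\lambda x\in E\}$. If $x,y\in E$ are orthonormal, then $P_yP_{x+y}(\lambda x)=\frac12\lambda y$, so $D_x=D_y$. Any two unit vectors of $E$ are orthogonal to a third, so $D_x$ is a set $D$ independent of $x$. The space $E$ is the union of the sets $Dx$.

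For unit vectors $x,y\in E$, the equation $P_y(\lambda x)=\lambda\ip xy y$ gives $\ip xyD\subseteq D$. The ring $R$ generated by $\QQ(i)$ and these inner products therefore satisfies $RE\subseteq E$. If $\lambda\in D$ and $u\in E$ is a unit multiple of $e_0+\lambda e_1$, then $\lambda=\ip u{e_1}/\ip u{e_0}$. So the fraction field of $R$ contains $D$ and all inner products of vectors of $E$. As it is closed under conjugation and contains $i$, it equals $K$.

Clearing denominators, we see that every nonzero $v\in V$ has a nonzero multiple in $E$. Hence $v=\lambda u$ for a unit vector $u\in E$ and some $\lambda\in K$, and $\|v\|^2=|\lambda|^2$ is a sum of two squares. This proves (V1) and, for $v=\sum t_je_j$, the assertion about sums of squares. The first paragraph now gives (V2) and the last assertion. Each $P_a$ preserves $V$ because it preserves $E$.
\end{proof}

For the converse we need a small model over a given field. It is a variant of the finite--cofinite structures of \cite[Proposition~8.3 and Remark~10.3]{AI}, with the whole sequence $\varepsilon$ adjoined.

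Suppose that every sum of squares in $F$ is a sum of two squares, so that every ray of $Z$ contains a unit vector. Let $(e_n)$ be the standard basis of $Z$. Let $\Lambda$ be the ortholattice of subspaces of the form $W$ or $W\oplus B_N^\perp$, where $W\subseteq B_N$. The structure $\fN_F$ has the unit ball of $Z$ as Hilbert sort and $\Lambda$ as Sol\`er sort. Its sequence sort consists of the sequences $\lambda\varepsilon+s'$ of norm at most $1$, where $\lambda\in K$, $\varepsilon=(2^{-n-1}e_n)_n$, and $s'$ is a finitely supported sequence in $Z$. We let $\spa(s)$ be the $K$-linear span of the entries of $s$. It belongs to $\Lambda$ because, for all large $N$,
\begin{equation}\label{eq:span}
\spa(s)=c_N(s)\quad\text{if }\lambda=0,\qquad\spa(s)=c_N(s)\oplus B_N^\perp\quad\text{if }\lambda\ne0 .
\end{equation}
The function $\rep$ chooses a unit vector in each nonzero subspace and sends $0$ to $0$. The other symbols, apart from $\mu$ and its truncations, have their usual meanings.

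All axioms that do not mention $\mu$ hold in $\fN_F$. For (Sub1) and (Sub2), given $a,b,x$, choose $N$ so that $x\in B_N$ and both $a$ and $b$ have the above form for this $N$. Intersections of subspaces of $K^N$ commute with extension of scalars to $\CC$. The two axioms then follow from the convergence of alternating projections in $\CC^N$. The remaining axioms hold by construction.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) By Lemma~\ref{lem:scalars} and Fact~\ref{fact}(3), the predicate $\mu$ induces a measure on $V$ with $\mu(B_N)\to1$. Theorem~\ref{thm:field} gives a unique mixture that represents this measure. We must extend the representation to an arbitrary event $a$.

Let $c$ be an event such that $S_c$ is the complex span of $P_aB_N$, and put $d=a\wedge c^\perp$. Then $P_a=P_c+P_d$ and $\mu(c)=\tau(P_c)$. If $x\in S_d$ and $j<N$, then $\ip x{e_j}=\ip x{P_ae_j}=0$. Hence both $\mu(d)$ and $\tau(P_d)$ lie in $[0,1-\mu(B_N)]$. It follows that $|\mu(a)-\tau(P_a)|\le1-\mu(B_N)$ for every $N$.

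(2) Expand $\fN_F$ by $\mu(a)=\tau(P_a)$ and its truncations. Axioms (M1)--(M4) hold by the properties of $\tau$. Monotone convergence gives $\mu(B_N)\to1$, so $\mu(B_N^\perp)\to0$, and (M5) follows from~\eqref{eq:span}. The field of this model is $F$.

(3) The basis $(e_n)$ identifies $\bar E$ with $\ell^2$ and $P_a$ with $P_a^{\xi_0}$. The first assertion therefore follows from uniqueness. By~(2), it remains to decide when $X_F=\{\xi_0\}$.

If every positive element is a sum of squares, then $\preceq$ is the usual order, and a monotone map that fixes $\QQ$ is the inclusion. Suppose instead that some $t>0$ is not in $\Sigma$. By the Artin--Schreier theorem, $t$ is negative in some ordering of $F$. The elements of $H$ are bounded by integers in this ordering, so taking standard parts gives a homomorphism $H\to\RR$, which extends to some $\xi\in X_F$. The element $u=t/(1+t^2)$ lies in $H$, because $1\pm2u\in\Sigma$. Since $\xi(u)\le0<u$, we have $\xi\ne\xi_0$.
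\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Apply Corollary~\ref{cor:dense}(1) to the space of Lemma~\ref{lem:scalars}, with $W=B_N$ and $N\to\infty$.

(2) The conditions are necessary by~(1) and because $\mu(0)=0$ and $\mu(1)=1$. An $F_\sigma$ set with empty interior is meager, so it suffices to omit an arbitrary meager set $B\subseteq(0,1)$. Let $F$ be the field of real algebraic numbers, so that $\Lambda$ is countable. For $a\in\Lambda\setminus\{0,1\}$, consider the continuous map $\psi\mapsto\|P_a\psi\|^2$ from the unit sphere of $\ell^2$ to $[0,1]$. It is open, because every $\psi$ lies on a continuous section $t\mapsto\sqrt t\,u+\sqrt{1-t}\,u'$, with unit vectors $u\in S_a$ and $u'\in S_a^\perp$. The preimage of $B$ is therefore meager. By the Baire category theorem, some $\psi$ avoids all these preimages. Expand $\fN_F$ by $\mu(a)=\|P_a\psi\|^2$.

(3) Let $F$ be the field of totally real algebraic numbers. A sum of squares in $F$ has only nonnegative conjugates, so it is a square in $F$. Each element of $\mathrm{Gal}(F/\QQ)$, extended to $K$ by fixing $i$, gives a point of $X_F$, and the resulting map is continuous. Let $m$ be the image of the Haar probability measure, and let every $\rho_\xi$ be the projection onto $\CC e_0$. In the model of Theorem~\ref{thm:B}(2), the value $\mu(a)$ is the average of the conjugates of $\ip{P_ae_0}{e_0}$, which is rational. Since $m$ gives mass $\frac12$ to the set where $\xi(\sqrt2)=-\sqrt2$, Theorem~\ref{thm:B}(3) shows that no density operator gives $\mu$.
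\end{proof}

\section{Three bounded stages suffice}\label{sec:upper}

Fix a gap axiom. A sharper tolerance costs Olivia no additional rounds, so only the number of instances that she needs and the lengths of their terms affect the rank. We first show that she can check a contradiction among finitary axioms in bounded time. We then show that the number of instances of (Sub1) and (Sub2) needed for a finite configuration can be bounded before Josh answers any of them. Every statement that Olivia can reach a position includes the alternative that Josh loses first.

Call a formula \emph{tame} if it is built by finitary connectives and squares from atomic formulas without truncation symbols. Let $\Tt$ consist of the axioms of $T^\theta$ other than (Sub1), (Sub2), (At3), (Sp2), (M5), (Tr) and the approximation clauses of (H2) and (K3). The quantifier-free parts of these axioms are tame, and Fact~\ref{fact}(1) holds in every model of $\Tt$.

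For a sentence $\varphi$ without witnesses, Josh is \emph{committed to} $\varphi\le r$ if the position confines to $(-\infty,r]$ a sentence obtained from $\varphi$ by replacing some closed terms by their names; likewise for $\varphi\ge r$. Olivia can commit him to any closed instance of an axiom by naming the substituted terms and using (Ax) and the quantifier rules.

\begin{lemma}\label{lem:check}
If Josh is committed to a finite set $\Gamma$ of tame conditions and $\Tt\cup\Gamma$ has no model, then Olivia can win within a number of rounds that depends only on $\Gamma$.
\end{lemma}

\begin{proof}
A \emph{valuation} $v$ assigns a value in $\cV_R$ to each atomic sentence $R(\bar t)$ without witnesses. The valuations form a compact space, on which the value $v(\varphi)$ of each tame sentence is continuous. Since there is no equality, every valuation defines a structure on the closed terms. Hence every valuation violates a member of $\Gamma$ or a closed instance of $\Tt$. By compactness, there are a finite set $\Delta$ of such conditions and $\eta>0$ such that every valuation violates some member of $\Delta$ by more than $\eta$. Choose a tolerance $\delta$ with $r_\varphi\delta<\eta$ for all sentences $\varphi$ of $\Delta$.

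Olivia commits Josh to $\Delta$ and names all terms in it. For each of its atomic sentences other than $\mathbf 1$, she observes the corresponding basic sentence to within $\delta$. This takes boundedly many rounds. If Josh has not lost, she chooses for each of these basic sentences a point of $\cV_R$ common to its intervals. Let $v$ be a valuation that gives each atomic sentence of $\Delta$ the point chosen for its basic sentence. Then some commitment $\varphi\in J$ coming from $\Delta$ is \emph{wrong}, in the sense that
\[
\operatorname{dist}(v(\varphi),J)>r_\varphi\delta .
\]

If $\varphi$ is not atomic, one challenge produces a wrong commitment on an immediate subformula. Olivia uses a tolerance smaller than $\operatorname{dist}(v(\varphi),J)-r_\varphi\delta$. For a finitary connective she plays (Cn). If each of Josh's cells had a point within $r_{\varphi_j}\delta$ of the value $v(\varphi_j)$ of its argument, the connective would map these points to within $r_\varphi\delta$ of $v(\varphi)$, and his answer would be illegal. For a square, which is a countable join, there are two cases. If $v(\varphi)$ lies above $J$, she plays ($\bigvee{\le}$) at a member whose value exceeds $\max J+r_\varphi\delta$. If it lies below $J$, she plays ($\bigvee{\ge}$), and every answer is wrong.

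All members of a square have the same syntactic shape. After boundedly many rounds she therefore reaches a wrong commitment on an atomic sentence of $\Delta$. Boundedly many challenges (Tm) transfer it to the basic sentence. Its interval misses the observed one, or misses $\cV_{\mathbf 1}$ if the sentence is $\mathbf 1$, and Josh loses.
\end{proof}

A closed term built from the $e_n$ and $\kappa_n\varepsilon$ by the vector operations denotes the same $\QQ(i)$-combination of the $e_n$ in every model of $\Tt$. Call an event term \emph{explicit} if it is built by $\wedge$, $\vee$ and ${}^\perp$ from $0$, $1$ and the atoms of such terms with nonzero value. For an explicit term $d$, let $Q_d$ be the projection obtained by evaluating $d$ in the lattice of closed subspaces of $\bar E$. In a model of $\Tt$ it may differ from $P_d$.

\begin{lemma}\label{lem:explicit}
For every explicit term $d$ and every closed term $x$ of the Hilbert sort, there is a number $L$ with the following property. For every $\eta>0$, Olivia can within $L$ rounds commit Josh to finitely many tame conditions that imply $\|(P_d-Q_d)x\|\le\eta$ in every model of $\Tt$.
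\end{lemma}

\begin{proof}
Choose $M$ so that the atoms in $d$ lie in the complex span $U$ of $e_0,\dots,e_{M-1}$. For each subterm $c$ of $d$ of the Sol\`er sort, the projection $Q_c$ preserves $U$ and is $0$ or the identity on $U^\perp$. Put
\[
Y=\{x,e_0,\dots,e_{M-1}\},\qquad\err(c)=\max_{y\in Y}\|(P_c-Q_c)y\| .
\]
We show by induction on $c$ that Olivia can force $\err(c)\le\eta$ within a number of rounds independent of $\eta$. The error is zero for $0$, $1$ and atoms, and $\err(a^\perp)=\err(a)$.

Let $c=a\wedge b$. For each $y\in Y$, Olivia instantiates (Sub1) at $(a,b,y)$ and plays ($\bigwedge{\le}$) with a tolerance at most $\eta/12$. Since $U$ is finite-dimensional, $(Q_aQ_b)^n$ tends to $Q_c$ in operator norm, at a rate independent of the model. She chooses $n$ larger than all of Josh's answers and such that $\|(Q_aQ_b)^n-Q_c\|\le\eta/3$. By ($\bigvee{\le}$) she commits him to atomic conditions that give
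\[
\|P_cy-(P_aP_b)^ny\|\le\eta/3\qquad(y\in Y).
\]
She does not name the terms $(P_aP_b)^ny$, so the number of rounds used depends on neither $n$ nor $\eta$.

A product of copies of $Q_a$ and $Q_b$ sends $y\in Y$ to a vector of the form $u$ or $y+u$, where $u\in U$ and $\|u\|\le2$. The image of such a vector under $P_a-Q_a$ has norm at most $(1+2M)\err(a)$, and similarly for $b$. Expand $(P_aP_b)^n-(Q_aQ_b)^n$ as a telescoping sum, with the factors $P$ on the left and the factors $Q$ on the right. This yields
\[
\err(c)\le\tfrac23\eta+n(1+2M)\bigl(\err(a)+\err(b)\bigr).
\]
Olivia now applies the induction hypothesis to $a$ and $b$, with accuracy $\eta/(6n(1+2M))$. The accuracy depends on Josh's answers, but the bound on the number of rounds does not. The case $c=a\vee b$ is the same, with (Sub2) and the projections for $a^\perp$ and $b^\perp$.
\end{proof}

\begin{corollary}\label{cor:equal}
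If $d$ and $d'$ are explicit terms with $Q_d=Q_{d'}$, then within boundedly many rounds Olivia can commit Josh to finitely many tame conditions that imply $\mu(d)=\mu(d')$ over $\Tt$.
\end{corollary}

\begin{proof}
The term $c=d\wedge(d\wedge d')^\perp$ has $Q_c=0$. Lemma~\ref{lem:explicit}, with $x=\rep(c)$, forces $\|x\|=\|P_cx\|\le\frac12$. By (At2) we get $\|x\|=0$, that is, $[d\le d']=1$. Exchange $d$ and $d'$ and apply (M3).
\end{proof}

\begin{proposition}\label{prop:upper}
Olivia has a winning strategy of rank less than $\omega\cdot3$ in $\mathrm G(T^\theta)$.
\end{proposition}

\begin{proof}
Choose $0<t_0<t_1<1$ such that the gap axiom excludes $(t_0,t_1)$, and a tolerance $\delta$ with $1-3\delta\ge t_1$. Let $u$ be the term $\spa(\varepsilon)$. For each of the two pairs $(a,b)=(u,1)$ and $(a,b)=(1,u)$, write $c=a\wedge(a\wedge b)^\perp$ and $y=\rep(c)$, so that $[a\le b]=1-2\|y\|$.

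\emph{First stage: localization.} For both terms $y$, Olivia instantiates (H2) and plays ($\bigwedge{\le}$) with tolerance $\frac1{16}$. Josh names a number $N_y$ and is committed to
\begin{equation}\label{eq:H2}
\|y-P_{b_{N_y}}y\|\le\tfrac18 .
\end{equation}
Next she commits him to $\mu(u)-\chi\le0$, where $\chi=\bigvee_N\mu(c_N(\varepsilon))$. With tolerance $\delta$, she plays (Cn) on the sum and then on $-\chi$. For some rational $\gamma$, this commits him to $\mu(u)\le\gamma$ and $\chi\ge\gamma-2\delta$. After ($\bigvee{\ge}$), he has named a number $N$ and is committed to
\begin{equation}\label{eq:M5}
\mu(u)\le\gamma,\qquad\mu(c_N(\varepsilon))\ge\gamma-3\delta .
\end{equation}
The length of this stage is bounded by a constant $L_1$.

\emph{Second stage: geometry.} For both pairs $(a,b)$, Olivia applies Lemma~\ref{lem:explicit} to $b_{N_y}$ and $y$, with accuracy $\frac18$. By~\eqref{eq:H2}, the vector $y$ is then within $\frac14$ of the span of the $e_n$. The projection $P_u$ fixes this span by (Sp1) and (K4), so $\|y-P_uy\|\le\frac14$. She also instantiates (Sub1) at $(a,b,y)$ and at $(a,(a\wedge b)^\perp,y)$. Using ($\bigwedge{\le}$) and ($\bigvee{\le}$), she obtains for some $n,n'\ge1$ the commitments
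\[
\|P_{a\wedge b}y-(P_aP_b)^ny\|\le\tfrac18,\qquad\|P_cy-(P_aP_{(a\wedge b)^\perp})^{n'}y\|\le\tfrac18 .
\]
As $(P_aP_b)^n=P_u$, the first gives $\|P_{(a\wedge b)^\perp}y\|\le\frac38$. The second then gives $\|y\|=\|P_cy\|\le\frac12$, so $\|y\|=0$ by (At2). Over $\Tt$, the commitments therefore imply $[u=1]=1$ and $\mu(u)=1$. With~\eqref{eq:M5}, they imply $\mu(c_N(\varepsilon))\ge t_1$.

Let $\cS$ be the family of Corollary~\ref{cor:dense}(2) for $W=B_N$. For each $S\in\cS$ choose an explicit term $d_S$ such that $Q_{d_S}$ projects onto the complex span of $S$, taking $d_W=c_N(\varepsilon)$. For each orthogonal pair $S,S'$ in $\cS$ whose sum lies in $\cS$, Olivia uses Corollary~\ref{cor:equal} to force
\[
\mu(d_{S'}\wedge d_S^\perp)=\mu(d_{S'}),\qquad\mu\bigl(d_S\vee(d_{S'}\wedge d_S^\perp)\bigr)=\mu(d_{S\oplus S'}).
\]
The length of this stage is bounded by a number $L_2$ that depends only on the three indices named in the first stage.

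\emph{Third stage: verification.} Suppose that a model of $\Tt$ satisfied the tame conditions obtained so far. By (M4), the function $S\mapsto\mu(d_S)$ would be additive on $\cS$. It would have values in $[0,1]\setminus(t_0,t_1)$, and a value at least $t_1$ at $W$. This contradicts the choice of $\cS$. By Lemma~\ref{lem:check}, Olivia now wins within a bounded number of rounds.

The nodes at the end of the second stage thus have finite rank. Those at the end of the first stage have rank at most $\omega+L_2<\omega\cdot2$, and the root has rank at most $\omega\cdot2+L_1$.
\end{proof}

\section{Two bounded stages do not suffice}\label{sec:lower}

Josh can delay his defeat twice. He first claims that a long finite join of atoms carries all the probability, without deciding which atom is responsible. He later protects that atom by naming alternating products too long for Olivia to evaluate. Both claims are supported by structures in which the place of an event in the lattice is separated from its projection.

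Start with $\fN_\RR$ from Section~\ref{sec:models}. Give it the measure that is $0$ on the finite-dimensional members of $\Lambda$ and $1$ on the others. This measure is finitely additive, since no two infinite-dimensional members are orthogonal (compare \cite[Proposition~9.1]{AI}), and it satisfies every gap axiom.

For each $n\in\NN$ we define a structure $\fN^n$ with the same sequence sort. Its Hilbert sort consists of the pairs $(x,a)$, with $x$ in the unit ball of $Z$ and $a\in\Lambda$. Its Sol\`er sort is $\Lambda\times\Lambda$. The pairs $(x,\CC x)$ and $(a,a)$ are the \emph{honest} copies of $x$ and $a$, and every sequence counts as honest. Three symbols receive special interpretations:
\[
\at(x,a)=(a,\CC x),\qquad(a,b)^\perp=(a^\perp,b^\perp),\qquad\kappa_ns=(s_n,\spa(s)).
\]
The last equation applies only to the index $n$ of the structure, and the span in it is taken in $\fN_\RR$. All other symbols are computed in $\fN_\RR$, and the function symbols among them return honest copies. For this purpose a pair is read as its first component, except that $\pi$ and $\rep$ read the second component of an event.

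\begin{lemma}\label{lem:fake}
The structure $\fN^n$ satisfies every axiom of $T^\theta$ other than \textup{(Sub1)} and \textup{(Sub2)}, and it satisfies these two at honest arguments. Moreover, in $\fN^n$,
\begin{equation}\label{eq:fake}
\bigwedge_j[\at(\kappa_js)\le b]=[\spa(s)\le b],\qquad\mu(c_N(s))=\mu(\spa(s))\quad\text{for }N>n .
\end{equation}
\end{lemma}

\begin{proof}
Taking first components of events preserves the ortholattice operations. In the formula $[a\le b]$, the symbol $\rep$ is applied to a meet, which is honest. The formula therefore tests inclusion of first components. This gives (OL), (M1)--(M4) and the gap axiom.

The axioms (P), (Sub0), (Sub3), (At1)--(At3) and (Sp1) contain no meet or join of events. They read only second components of events, on which $\at$ and ${}^\perp$ act as in $\fN_\RR$, so they hold. The axioms (H1), (H2) and (K1)--(K4) are inherited from $\fN_\RR$, the terms $b_N$ being honest. The truncations have their intended values.

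The first component of $\at(\kappa_js)$ is contained in $\spa(s)$ for every $j$, and equals it for $j=n$. This gives~\eqref{eq:fake}, (Sp2) and (M5). Finally, at honest arguments all terms of (Sub1) and (Sub2) are honest and are evaluated as in $\fN_\RR$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $k$, Josh can survive the first $k$ rounds of $\mathrm G(T^\theta)$ in such a way that, for every $m$ chosen after these rounds, he can survive $m$ further rounds.
\end{proposition}

\begin{proof}
Call a commitment \emph{vacuous} if its interval contains $[-\bar r,\bar r]$; it then holds in every structure. By the form of the axioms, every commitment on a sentence beginning with $\sup_x$ has left endpoint at most $-\bar r$, and dually for $\inf_x$. So every answer to ($\sup{\ge}$) or ($\inf{\le}$) is vacuous, whichever witness Josh selects.

Call $\psi\in[-1,0]$ a \emph{bluff} if $\psi$ is the sentence of (Sub1) or (Sub2), with an initial string of its quantifiers instantiated at witnesses. The rules (Ax) and ($\sup{\le}$) produce these commitments.

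\emph{The first $k$ rounds.} Josh maintains an interpretation of the witnesses by honest elements, and a set of \emph{live} indices, initially $\{0,\dots,k\}$. He ensures that, for every live $n$, the structure $\fN^n$ satisfies all records and all commitments except possibly the bluffs that still begin with a quantifier. We show that he can do this while discarding at most one index in each round.

New witnesses introduced by Olivia, or by his vacuous answers, receive arbitrary honest values. The rules that leave him no choice preserve the invariant, by Lemma~\ref{lem:fake}; in particular, a fully instantiated bluff is true. When he must supply a record for $\kappa_jw$, he discards $j$. The value of the requested term is then honest and the same in all live structures, as it always is for the other function symbols. He assigns this value to a fresh witness. This deals with (Tot) and (Tm).

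At honest parameters, the value of a quantifier-free sentence can depend on $n$ only through a subterm $\at(\kappa_jw)$. Such terms occur only in (Sp2) and (M5), inside the formulas
\[
\chi_1=\bigwedge_j[\at(\kappa_jw)\le w'],\qquad\chi_2=\bigvee_N\mu(c_N(w)).
\]
The values of $\chi_1$ and $\chi_2$ themselves do not depend on $n$, by Lemma~\ref{lem:fake}. The members of $\chi_2$ are atomic, so (Cn) does not apply to them. If Olivia plays (Cn) on a subformula of the $j$th member of $\chi_1$ that contains $\kappa_j$, Josh discards $j$. In every case of (Cn), the arguments then have the same values in all live structures, and he chooses cells containing these values.

There remain ($\bigvee{\ge}$) and ($\bigwedge{\le}$). For $\chi_2$ he names $N=k+1$, where the supremum is attained in every live structure, by~\eqref{eq:fake}. For $\chi_1$ he names the index of an entry of $w$ that does not belong to $w'$, or any index if there is none. The infimum is attained there in every $\fN^n$. In all other countable joins and meets the members have values independent of $n$, and he answers truthfully.

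\emph{The next $m$ rounds.} Some index $n$ is still live. From now on Josh works in $\fN^n$ alone and allows dishonest values for witnesses. He keeps all records true, and he answers every challenge to a true commitment truthfully. He ensures that after $j\le m$ further rounds each false commitment is of one of three kinds:
\begin{enumerate}[label=(\roman*)]
\item a bluff;
\item $\bigvee_{l\ge m+1}\|t_l\|\in[-1,\delta]$, where $\delta>0$ and $t_l$ is the term with exponent $l$ in an instance of (Sub1) or (Sub2);
\item $\|t\|\in[-1,\delta]$, where $\delta>0$ and $t$ has depth greater than $m-j$.
\end{enumerate}
Here depth counts nested function symbols, and witnesses have depth $0$.

The rule (Ax) yields a true commitment or a bluff. On a bluff, ($\sup{\le}$) yields a bluff, while ($\sup{\ge}$) and ($\bigwedge{\ge}$) yield vacuous commitments. To ($\bigwedge{\le}$) on a false bluff Josh answers $N=m+1$, which yields kind~(ii). On kind~(ii), the rule ($\bigvee{\ge}$) yields a vacuous commitment, and ($\bigvee{\le}$) yields kind~(iii), since $t_l$ has depth at least $l$. On kind~(iii), only (Tm) applies, and it lowers the depth by at most one.

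All these answers have nonempty intervals. No false commitment concerns a basic sentence, so the intervals of each basic sentence contain its value in $\fN^n$. Josh therefore does not lose during the $k+m$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:upper} gives a winning strategy and the upper bound. Suppose that a winning strategy had rank less than $\omega+k$ for some $k\in\NN$. Let Josh play against it as in Proposition~\ref{prop:lower}. The rank decreases in each round, so the node reached after $k$ rounds has a finite rank $m$. Josh must then lose within $m$ further rounds, contrary to the proposition.
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}[What is not determined]
We have not computed the finite summand in Theorem~\ref{thm:A}. Like \cite[Question~8.7]{AI}, the theorem concerns the axioms and rules exactly as they are presented there; the lower bound uses that (Tm) removes at most one layer of a term in each round. For general Borel sets, our proofs show that every meager subset of $(0,1)$ and every set of irrationals can be omitted, and that no subset of $[0,1]$ with nonempty interior can. We do not have a simple criterion for the remaining sets.
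\end{remark}

\begin{remark}[Finitary definability]
A formula $\gamma(a)$ defines $D\subseteq[0,1]$ over $T$ if, in every standard model, its value is $1$ when $\mu(a)\in D$ and $-1$ otherwise. It is asked in \cite[Remark~10.2]{AI} whether a formula without countable joins can define a set other than $\emptyset$ and $[0,1]$. It cannot.

Fix a standard model and replace its measure by $\mu_t(a)=t\|P_ae_0\|^2+(1-t)\|P_ae_1\|^2$, for $t\in[0,1]$, adjusting the truncations. Each resulting structure is a standard model of $T$, and the function symbols do not depend on $t$. Every atomic formula is Lipschitz in $t$, uniformly in its arguments. The finitary connectives and the quantifiers preserve this property. Hence the value of $\gamma(\at(e_0))$ is a continuous function of $t$ with values in $\{-1,1\}$, and it is constant. Since $\mu_t(\at(e_0))=t$, the set $D$ is $\emptyset$ or $[0,1]$.
\end{remark}

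\end{document}
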